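\documentclass{amsart}
\usepackage{amssymb,mathrsfs,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\gr}{gr}
\newcommand{\ot}{\otimes}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\Z}{\mathscr{Z}}
\newcommand{\Ver}{\mathscr{V}\!er}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\tr}{\mathrm{tr}}

\title[Moduli of simple modular categories]{On moduli of simple modular categories in positive characteristic}
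\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that Ocneanu rigidity fails for simple non-semisimple modular categories in every characteristic $p\ge 5$. Namely, we construct a continuous family of modular categories of Frobenius--Perron dimension $p^n$ which have no non-trivial tensor subcategories and fall into infinitely many Morita classes. The square of their braiding is unipotent, although their Drinfeld centers have no non-trivial symmetric subcategories. They are obtained by quantizing a non-restricted simple Lie algebra of Cartan type.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper is about deformations of non-semisimple modular categories over an algebraically closed field $\kk$ of characteristic $p>0$. Recall that modular \emph{fusion} categories of non-zero global dimension cannot be deformed, and that only finitely many of them have a given dimension. This is Ocneanu rigidity; see \cite[Sections 2, 7 and 9]{ENO}.

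Gelaki and Ostrik \cite{GO} studied a basic non-semisimple example, the Drinfeld center $\Z(\Ver_p^+)$ of the even part of the Verlinde category. They showed that the square of its braiding is unipotent, which they note is unusual for a factorizable category. They also asked whether, for $p=5$, its associativity and braiding can be deformed.

Both unipotence and deformability can be inherited from a symmetric subcategory. For $\Z(\Ver_p^+)$, unipotence comes from the subcategory $\Ver_p^+$. Likewise, a family of finite group schemes $G$ gives a family of factorizable categories $\Z(\Rep(G))$, whose parameters are already present in the symmetric subcategory $\Rep(G)$. One might therefore hope that rigidity is restored, and unipotence disappears, once symmetric subcategories are excluded. We show that both hopes fail, even for the smallest building blocks of the theory.

Call a tensor category $\B\ne{\rm Vec}$ \emph{simple} if its only tensor subcategories are ${\rm Vec}$ and $\B$. By a \emph{modular} category we mean a finite ribbon category with trivial M\"uger center.

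\begin{theorem}\label{main}
Let $p\ge 5$. There are an integer $n$ and a set of cardinality $|\kk|$ of pairwise Morita inequivalent modular categories $\B$ over $\kk$ with the following properties:
\begin{enumerate}
\item $\B$ is integral, and ${\rm FPdim}(\B)=p^n$.
\item $\B$ is simple.
\item The square of the braiding of $\B$ is unipotent.
\item The only symmetric tensor subcategory of $\Z(\B)$ is ${\rm Vec}$. In particular, $\B$ is not group scheme-theoretical in the sense of \cite{G}.
\end{enumerate}
\end{theorem}

We start from the simple Lie algebra $\g$ of exact vector fields for a non-exact volume form on $\kk[x_1,x_2,x_3]/(x_i^p)$. It is not restricted, and it has a non-degenerate invariant form. The proof has three steps.

In Theorem \ref{quantization} we quantize a positive dimensional, non-reduced group scheme $\G$ with $\g\subset\Lie(\G)$. Drinfeld's associator is not available in characteristic $p$, but for $\G$ all obstructions beyond the second order vanish for degree reasons. In Theorem \ref{finite} we show that the M\"uger center of the quantization has finite index. This plays the role of Lusztig's quantum Frobenius map, although no root of unity is involved. In Theorems \ref{simple} and \ref{notdefined} we show that de-equivariantization yields a simple modular category over $\overline{\kk((h))}$ which cannot be defined over $\kk$. Spreading it out gives Theorem \ref{main}.

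In characteristic $0$, Lie algebras with an invariant symmetric tensor were quantized by Drinfeld \cite{Dr}. Etingof and Gelaki \cite{EG} used this to classify quasisymmetric categories, a class which has unipotent square of the braiding. Our deformation complex combines the complexes of Gerstenhaber--Schack \cite{GS} and Markl--Shnider \cite{MS} with that of Eilenberg--MacLane \cite{EM}; see \cite{DN} for the categorical meaning of the latter. Modular categories with one simple object are studied by means of abelian cocycles in \cite{YWZ}. Known quantizations of Lie algebras of Cartan type, such as \cite{Gr,HW}, are Drinfeld twists, so they do not change the symmetric category of representations. De-equivariantization along a quantum Frobenius map is due to Arkhipov and Gaitsgory \cite{AG}; see also \cite{N}.

We do not determine the integer $n$. Also, Theorem \ref{main} does not decide rigidity for $\Z(\Ver_5^+)$, for fusion categories of global dimension zero, or in characteristic $0$.

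\section{Preliminaries}

From now on $p\ge5$. We use the terminology of \cite{EGNO}.

\subsection{Quantizations of group schemes}
Let $\G$ be an affine group scheme of finite type over a field, let $A:=\OO(\G)$, and let $H:=A^*$. We write formulas in terms of $H$, with completed tensor products. Thus a map $H^{\ot i}\to H^{\ot j}$ always means the transpose of a linear map $A^{\ot j}\to A^{\ot i}$, and a module means an $A$-comodule.

Let $\oo$ be a complete discrete valuation ring with uniformizer $\pi$. A \emph{quantization} of $\G$ over $\oo$ is a coquasitriangular coquasi-bialgebra, free over $\oo$, whose reduction modulo $\pi$ is $\OO(\G)$ with $\Phi=1$ and $R=1$. We also allow compatible systems of such structures over the rings $\oo/\pi^m$. No antipode is assumed. A module $M$ is \emph{transparent} if $c_{X,M}c_{M,X}=\id$ for all $X$.

\begin{lemma}\label{transparent}
Let $M$ be a module over a quantization of $\G$, free of finite rank over $\oo$, with reduction $\overline M$. If $(\End(\overline M)\ot\Lie(\G))^{\G}=0$, then $M$ is transparent.
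\end{lemma}

\begin{proof}
Let $u$ be the image of $R^{21}R$ under the action of the first factor on $M$. Suppose that $u\equiv1+\pi^j\eta$ modulo $\pi^{j+1}$, where $j\ge1$ and $\eta\in\End(\overline M)\ot H$. Since $u$ defines morphisms of modules, $\eta$ is $\G$-invariant. By the hexagon axioms, the monodromy of $M$ with $X\ot Y$ is a product of conjugates of its monodromies with $X$ and with $Y$. Hence $(\id\ot\Delta)(\eta)=\eta_{12}+\eta_{13}$; that is, $\eta\in\End(\overline M)\ot\Lie(\G)$. So $\eta=0$, and the claim follows by induction on $j$.
\end{proof}

\begin{lemma}\label{subbi}
If $\G_{\rm red}$ is unipotent, then every sub-bialgebra of $\OO(\G)$ has the form $\OO(\G/N)$ for a closed normal subgroup scheme $N$.
\end{lemma}

\begin{proof}
Every character of $\G$ has finite order. Hence $X^*=\Lambda^{\dim X-1}(X)\ot\det(X)^{-1}$ is a subquotient of a tensor power of $X$, and every sub-bialgebra is a Hopf subalgebra.
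\end{proof}

\subsection{The Eilenberg--MacLane complex}
Let $K^\bullet=K^\bullet(\G)$ be the dual of the positive degree part of the normalized double bar construction of the commutative augmented algebra $A$ \cite{EM}. It has a summand $[n_1|\cdots|n_r]:=(H^+)^{\ot(n_1+\cdots+n_r)}$ in degree $\sum(n_l+1)$ for each non-empty sequence of positive integers, where $H^+=\ker(\varepsilon)$. Thus
\begin{gather*}
K^2=[1],\quad K^3=[2],\quad K^4=[3]\oplus[1|1],\quad K^5=[4]\oplus[1|2]\oplus[2|1],\\
K^6=[5]\oplus[1|3]\oplus[2|2]\oplus[3|1]\oplus[1|1|1].
\end{gather*}
The differential on $K^3$ is the linearized action of twists on $(\Phi,R)$, and the differential on $K^4$ is the linearization of the pentagon and the two hexagons. The differential on $K^5$ is the linearization of the five coherence polytopes for braided monoidal $2$-categories; see \cite{DN}. The group scheme $\G$ acts on $K^\bullet$ by conjugation.

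\begin{lemma}\label{EM}
Suppose that the completed local ring of $\G$ at $1$ is $\kk[[z_a]]/(z_a^p: a\in S)$. Put $\mathfrak l:=\Lie(\G)$, and let $\mathfrak r$ be the dual of the span of the $z_a^p$, $a\in S$.
\begin{enumerate}
\item For $j=2,3,4,5$, the space $H^j(K^\bullet)$ is a subquotient of $\mathfrak l$, $\mathfrak r$, $S^2\mathfrak l$, $\mathfrak l\ot\mathfrak r$, respectively. If $\G$ is graded and the $z_a$ are homogeneous, this respects degrees.
\item A $4$-cocycle $(\varphi,r)$ with $r+r^{21}=0$ is a coboundary.
\item If $R^{21}R=1$ in a quantization of $\G$ over $\kk[[h]]$, then a twist congruent to $1$ modulo $h$ makes $\Phi=1$ and $R=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Tate's resolution, $\mathcal T:={\rm Tor}^A(\kk,\kk)$ is the tensor product of the exterior algebra on $\mathfrak l^*$, in degree $1$, and the divided power algebra on $\mathfrak r^*$, in degree $2$. The bar spectral sequence for the double bar construction starts from ${\rm Tor}^{\mathcal T}(\kk,\kk)$. In total degrees less than $2p+1$, this is the divided power algebra on $\mathfrak l^*$, in degree $2$, tensored with the exterior algebra on $\mathfrak r^*$, in degree $3$.

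(2) The map $(\varphi,r)\mapsto r+r^{21}$ kills coboundaries, and $(0,r)$ is a cocycle for every $r\in\mathfrak l\ot\mathfrak l$. So its image on $H^4(K^\bullet)$ contains $S^2\mathfrak l$, and by (1) it is injective there.

(3) The lowest order term of $(\Phi-1,R-1)$ is a cocycle as in (2), so it can be twisted away. Now iterate.
\end{proof}

\subsection{Weights in cohomology}
Let $N$ be a connected affine group scheme of finite type over an algebraically closed field of characteristic $p$. Suppose that a torus $T\times\mathbb G_m$ acts on $N$, and that the grading of $\OO(N)$ given by $\mathbb G_m$ is bounded above with finite dimensional components. The associated graded algebra of $\OO(N)$ for the powers of the augmentation ideal is a primitively generated Hopf algebra. So it is a polynomial algebra on primitive weight vectors $z_a$, modulo relations $z_a^{p^{n_a}}=0$ with $1\le n_a\le\infty$.

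\begin{lemma}\label{May}
For a finite dimensional equivariant $N$-module $M$, the weights of $H^\bullet(N,M)$ are among the weights of
\[
M\ot\Lambda\big(z_a^{p^j}:0\le j<n_a\big)\ot S\big(z_a^{p^j}:1\le j\le n_a,\ j<\infty\big),
\]
where exterior generators have cohomological degree $1$, and symmetric generators have cohomological degree $2$.
\end{lemma}

\begin{proof}
Filter the cobar complex by powers of the augmentation ideal. In each term the filtration is finite on weight spaces. The associated graded complex computes the cohomology of a product of copies of $\mathbb G_a$ and of its Frobenius kernels, acting trivially on $M$. This cohomology is the displayed space; see \cite[I.4 and I.9]{J}.
\end{proof}

\subsection{The special Lie algebra}
Let
\[
O:=\kk[x_1,x_2,x_3]/(x_1^p,x_2^p,x_3^p),\qquad z:=(x_1x_2x_3)^{p-1},\qquad \delta:=3p-6,
\]
and let $\m$ be the maximal ideal of $O$. Put $dx:=dx_1dx_2dx_3$. For a $3$-form $\eta$, let $\int\eta$ be its coefficient of $z\,dx$; it vanishes exactly on exact forms. We give $x_i$ and $dx_i$ degree $1$, so that $\partial_i$ has degree $-1$. Let $\tau$ be a variable of degree $-1$, and consider the homogeneous volume form
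\[
\omega_\tau:=(1+\tau^{3p-3}z)\,dx.
\]
Let $\s_\tau$ be the restricted Lie algebra over $\kk[\tau]$ of vector fields $v$ such that $\iota_v\omega_\tau$ is closed. Let $\g_\tau\subset\s_\tau$ consist of those $v$ for which $\iota_v\omega_\tau$ is exact. Both are free over $\kk[\tau]$. Subscripts $0$ and $1$ denote the specializations $\tau=0$ and $\tau=1$.

The Lie algebra $\s_0$ lives in degrees $-1,\dots,\delta+1$. Its components of degrees $-1$ and $0$ are $\langle\partial_i\rangle$ and $\mathfrak{sl}_3$, and both lie in $\g_0$. The Lie algebras $\s_1$ and $\g_1$ are filtered, with associated graded algebras $\s_0$ and $\g_0$.

We use two standard facts about the special algebras in characteristic $p>3$; see \cite{W} and \cite[Chapters 4, 6 and 7]{St}.
\begin{enumerate}
\item[(S1)] The Lie algebra $\g_0=S(3;\underline1)^{(1)}$ is simple. Hence so is $\g_1$.
\item[(S2)] Every automorphism of $\g_1$ is induced by an automorphism of $O$ which multiplies $\omega_1$ by a scalar.
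\end{enumerate}

Let $U$ be the group scheme of substitutions $x_i\mapsto x_i+f_i$, $f_i\in\m^2$, which preserve $dx$. Let $T\subset SL_3$ be the diagonal torus, and let $\Gamma:=SL_3(\kk)\ltimes U(\kk)$. Both $SL_3$ and $U$ fix $z$, so they preserve $\omega_\tau$.

\begin{lemma}\label{special}
The following statements hold.
\begin{enumerate}
\item For $i=0,1$, we have $[\s_i,\s_i]=\g_i$, and the centralizer of $\g_i$ in $\s_i$ is zero.
\item As a restricted Lie algebra, $\s_1$ is generated by $\g_1$.
\item There is a non-degenerate tensor $t\in S^2\g_\tau$ of degree $\delta$, which is invariant under $\s_\tau$ and $\Gamma$.
\item The group scheme $U$ is smooth, connected and unipotent, and $\Lie(U)$ is the positive degree part of $\s_0$. Moreover, $\Lie(U)^{SL_3}=0$.
\item The group $\Gamma$ maps onto a subgroup of finite index in $\Aut(\g_1)$, and $U(\kk)$ acts faithfully on $\g_1$.
\end{enumerate}
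\end{lemma}

\begin{proof}
(1) For $u,v\in\s_i$ we have $\iota_{[u,v]}\omega=d\iota_u\iota_v\omega$, so the first claim follows from (S1). A vector field commuting with the $\partial_j$ and with $\mathfrak{sl}_3$ is zero. This proves the second claim for $i=0$, and for $i=1$ we pass to lowest degree terms.

(2) The field $v:=(1-z)\partial_1$ lies in $\g_1$. The identity $(f\partial)^p=f^p\partial^p-\partial^{p-1}(f^{p-1})f\partial$ gives $v^p=(x_2x_3)^{p-1}\partial_1$. So $\iota_{v^p}\omega_1=(x_2x_3)^{p-1}dx_2dx_3$. This form and its two cyclic permutations span $H^2_{\rm dR}(O)=\s_1/\g_1$.

(3) If $\iota_v\omega_\tau=d\alpha$ and $\iota_w\omega_\tau=d\beta$, put $(v,w):=\int\alpha\wedge d\beta$; this is the helicity form. It is well defined and symmetric by Stokes' formula. It is non-degenerate, because $\int$ pairs $1$-forms perfectly with $2$-forms, and the annihilator of the exact $2$-forms is the space of closed $1$-forms. It is invariant, since $\int$ kills Lie derivatives and is $\Gamma$-invariant. Fields of degrees $i$ and $j$ give a form $\alpha\wedge d\beta$ of degree $i+j+6$, while $z\,dx$ has degree $3p$. So the inverse tensor $t$ has degree $\delta$.

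(4) All substitutions $x_i\mapsto x_i+f_i$, $f_i\in\m^2$, form a smooth unipotent group. The orbit of $dx$ lies in the affine space of exact forms $(1+f)dx$, $f\in\m$. The differential of the orbit map is the divergence, which is onto. So $U$ is smooth, with the stated Lie algebra. It is connected since $\mathbb G_m$ contracts it to $1$.

A $T$-invariant field of positive degree is a sum of fields $(x_1x_2x_3)^j\sum_ia_ix_i\partial_i$ with $1\le j\le p-2$. Invariance under cyclic permutations forces $a_1=a_2=a_3$. The divergence of such a field is $3(j+1)a_1(x_1x_2x_3)^j$, so it lies in $\Lie(U)$ only if $a_1=0$.

(5) Suppose that $\phi\in\Aut(O)$ satisfies $\phi^*\omega_1=c\,\omega_1$. Comparing constant terms shows that $c$ is the determinant of the linear part of $\phi$. Then $\phi$ multiplies $\int$ by $c^p$, and since $\int\omega_1=1$ we get $c^p=c$. If $c=1$, then $\phi$ fixes $z$ and lies in $\Gamma$. So the first claim follows from (S2). Finally, the lowest degree term of an element $u\ne1$ of $U(\kk)$ is a non-zero element of $\s_0$, which does not centralize $\g_0$.
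\end{proof}

\section{The quantization}

\subsection{The group scheme $\G$}
Let $G_\tau$ be the group scheme of height one over $\kk[\tau]$ with Lie algebra $\s_\tau$. It is normalized by $U$, and it contains the first Frobenius kernel $U_{(1)}$. Put
\[
\G_\tau:=G_\tau U=(G_\tau\rtimes U)/U_{(1)}.
\]
This is a flat affine group scheme over $\kk[\tau]$ with Lie algebra $\s_\tau$. Its fibers have reduced part $U$, and $\G_\tau/G_\tau$ is the Frobenius twist $U^{(1)}$.

The algebra $A:=\OO(\G_0)$ is graded, its degrees are bounded above, and its components are finite dimensional. (A coordinate dual to a vector field of degree $j$ has degree $-j$.) We identify $\OO(\G_\tau)$ with $A[\tau]$, compatibly with the grading, the action of $T$, the unit and the counit.

Near $1$, the subgroup $U\subset\G_0$ is cut out by $11$ homogeneous coordinates, dual to the components of $\s_0$ of degrees $-1$ and $0$. Their $p$-th powers vanish, and there are no other relations since $\G_0/U$ has length $p^{11}$. So Lemma \ref{EM} applies to $\G_0$, with
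\begin{equation}\label{degrees}
\mathfrak l=\s_0\ \text{ in degrees }\le\delta+1,\qquad \mathfrak r\ \text{ in degrees }-p\text{ and }0.
\end{equation}

Conjugating $\gamma\in\Gamma$ by the scaling $x_i\mapsto\tau x_i$ gives an element $\gamma_\tau\in(SL_3\ltimes U)(\kk[\tau])$ with $\gamma_1=\gamma$. It acts on $\G_\tau$ by a homogeneous automorphism preserving $t$.

\subsection{The deformation complex}
Let $\Lambda:=\kk[\tau,h]$, where $h$ has degree $-\delta$, and let $\mathfrak n:=(\tau,h)$. Put $H:=A^*$, and let $\Lambda'$ be a graded quotient of $\Lambda$.

A \emph{datum} over $\Lambda'$ is a quadruple $(m,\Delta,\Phi,R)$ on $H\ot\Lambda'$ which is homogeneous of degree $0$, reduces modulo $\mathfrak n$ to the Hopf algebra $H$ with $\Phi=R=1$, and is normalized. The last condition means that $1$ is a unit for $m$, that $\varepsilon$ is a counit for $\Delta$, that $\Delta(1)=1\ot1$, that $\varepsilon$ is multiplicative, and that $\varepsilon$ applied to any leg of $\Phi$ or $R$ gives $1$. Thus the coefficient of $\tau^bh^a$ raises degrees by $b+a\delta$. Since the degrees of $A$ are bounded above, the transposed maps are polynomial in $\tau$ and $h$ on each element.

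A datum is a \emph{solution} if it satisfies the axioms of a quasitriangular quasi-bialgebra:
\begin{enumerate}
\item[(A3)] $(ab)c=a(bc)$;
\item[(A2)] $\Delta(ab)=\Delta(a)\Delta(b)$;
\item[(A1)] $\Phi\cdot(\Delta\ot\id)\Delta(a)=(\id\ot\Delta)\Delta(a)\cdot\Phi$ and $R\Delta(a)=\Delta^{\rm op}(a)R$;
\item[(A0)] the pentagon and the two hexagons.
\end{enumerate}

Let $C^\bullet$ be the total complex of the double complex $C^i(\G_0,K^j)$ of normalized group cochains, where $K^\bullet=K^\bullet(\G_0)$. We identify a Hochschild cochain $f:H^{\ot i}\to H^{\ot j}$ with the cochain
\[
(a_1,\dots,a_i)\mapsto f(a_1',\dots,a_i')\,\Delta^{(j)}S(a_1''\cdots a_i'')
\]
for the adjoint action, where $\Delta(a)=a'\ot a''$. Then
\[
C^4=C^2(\G_0,K^2)\oplus C^1(\G_0,K^3)\oplus K^4
\]
is the space of variations of $m$, $\Delta$ and $(\Phi,R)$. Similarly, $C^3$ is the space of infinitesimal \emph{gauge transformations} $(g,F)$, which consist of a linear change of coordinates and a twist. The defect of axiom (A$i$) lies in the summand $C^i(\G_0,K^{5-i})$ of $C^5$.

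\begin{lemma}\label{obstruction}
Let $\Lambda''\to\Lambda'$ be a surjection of graded quotients of $\Lambda$ whose kernel $J$ satisfies $\mathfrak nJ=0$. Let $y$ be a datum over $\Lambda''$ which is a solution over $\Lambda'$, and let $o(y)\in C^5\ot J$ be its defect. With the standard choice of signs, we have the following.
\begin{enumerate}
\item $o(y+v)=o(y)+dv$ for $v\in C^4\ot J$.
\item The gauge transformation given by $w\in C^3\ot J$ changes $y$ to $y+dw$.
\item $d\,o(y)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1) and (2) are the linearizations of the axioms and of the gauge action.

(3) We use the following observation. Suppose that a cyclic sequence of expressions is given, in which each is obtained from the preceding one by one use of an axiom. The successive differences add up to zero. Each difference is a defect, composed with structure maps which may be reduced modulo $\mathfrak n$ because $\mathfrak nJ=0$. Moreover, the defects of (A1)--(A3) vanish when one of their arguments is $1$. Hence a use of these axioms in which $\Phi$ or $R$ supplies an argument contributes nothing.

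There is one such cycle for each summand $C^i(\G_0,K^{6-i})$ of $C^6$.

For $i=4$, take the five bracketings of $abcd$.

For $i=3$, pass from $\Delta((ab)c)$ to $\Delta(a)(\Delta(b)\Delta(c))$ in two ways, by rebracketing first or by expanding first.

For $i=2$, take either axiom in (A1) for the element $ab$. Compare it with the result of expanding the coproducts by (A2) and using that axiom for $a$ and then for $b$.

For $i=1$, multiply the pentagon or a hexagon by the iterated coproduct of $a$, and move this coproduct through the factors on each side by (A1).

For $i=0$, all the terms are congruent to $1$ modulo $\mathfrak n$. On such elements (A1)--(A3) hold exactly. Take the five coherence polytopes for braided monoidal $2$-categories. Their faces are pentagons, hexagons, and naturality squares, and the squares commute exactly.

In each case, the uses of (A$(i-1)$) contribute the Hochschild differential of its defect, and the uses of (A$i$) contribute the Eilenberg--MacLane differential of its defect. Each term comes with the sign given by the orientation of the cycle. The resulting identity is the component of $d\,o(y)=0$ in $C^i(\G_0,K^{6-i})$.
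\end{proof}

\begin{lemma}\label{vanishing}
The graded spaces $H^4(C^\bullet)$ and $H^5(C^\bullet)$ vanish in degrees $\ge3\delta$.
\end{lemma}

\begin{proof}
There is a spectral sequence $H^i(\G_0,H^j(K^\bullet))\Rightarrow H^{i+j}(C^\bullet)$. The only coordinates on $\G_0$ of positive degree are the three dual to the $\partial_i$, which have degree $1$ and $n_a=1$. So by Lemma \ref{May}, cohomology in degree $i=0,1,2,3$ raises the top degree of a module by at most $0,1,p,p+1$, respectively. By Lemma \ref{EM}(1) and \eqref{degrees}, the top degree of $H^j(K^\bullet)$ for $j=2,3,4,5$ is at most $\delta+1$, $0$, $2\delta+2$, $\delta+1$, respectively. Thus for $i+j\le5$ all degrees are at most
\[
\max(2\delta+3,\ \delta+p+2)=2\delta+3<3\delta.\qedhere
\]
\end{proof}

\subsection{Existence and symmetry}
Modulo $h^3$, Drinfeld's formulas \cite{Dr}
\begin{equation}\label{second}
R=1+\frac h2\,t+\frac{h^2}8\,t^2,\qquad \Phi=1+\frac{h^2}{24}[t_{12},t_{23}],
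\end{equation}
together with the product and coproduct of $\OO(\G_\tau)^*$, define a solution. Indeed, this uses only the symmetry and invariance of $t$, and the invertibility of $6$.

\begin{theorem}\label{quantization}
The following statements hold.
\begin{enumerate}
\item The solution \eqref{second} extends to a $T$-invariant solution over $\Lambda$.
\item For each $\gamma\in\Gamma$, this solution is fixed by a homogeneous gauge transformation $(g,F)$ with $g\equiv\gamma_\tau$ and $F\equiv1$ modulo $h$.
\end{enumerate}
\end{theorem}

\begin{proof}
For $w\ge3\delta$, let $I_w\subset\Lambda$ be spanned by the monomials $\tau^bh^a$ with $a\ge3$ and $b+a\delta\ge w$. Then $I_{3\delta}=(h^3)$, and $\mathfrak nI_w\subset I_{w+1}$.

By Lemma \ref{obstruction}, the obstruction to extending a solution from $\Lambda/I_w$ to $\Lambda/I_{w+1}$ is given by classes of degree $w$ in $H^5(C^\bullet)$. Up to gauge transformations trivial modulo $I_w$, two extensions differ by classes of degree $w$ in $H^4(C^\bullet)$. All of these classes vanish by Lemma \ref{vanishing}.

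Since taking $T$-invariants is exact, we obtain (1). We also obtain that any two extensions of \eqref{second} are related by a gauge transformation trivial modulo $h^3$. Applying this to our solution and its transform by $\gamma_\tau$ gives (2).
\end{proof}

\section{The M\"uger center}

Fix a solution as in Theorem \ref{quantization}, and set $\tau=1$. Put
\[
\oo:=\kk[[h]],\qquad L:=\overline{\kk((h))},\qquad \G:=\G_1,\qquad \g:=\g_1,\qquad \s:=\s_1.
\]
We obtain a quantization $A_\oo$ of $\G$ over $\oo$. Let $A_L$ be its extension of scalars to $L$.

\subsection{The filtered degeneration}
Filter $A_L$ by the finite dimensional spaces $F^wA_L$ spanned by the elements of degree $\ge w$. All the structure maps respect this filtration, and $\gr A_L=\OO(\G_0)\ot L$ with $\Phi=R=1$. The Rees construction, which substitutes $(\sigma,h\sigma^\delta)$ for $(\tau,h)$, is a quantization of $\G_0$ over $L[[\sigma]]$. So by Lemmas \ref{transparent} and \ref{special}(1):
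\begin{equation}\label{star}
\text{a finite dimensional filtered module $M$ is transparent if $\g_0$ kills $\gr M$.}
\end{equation}

Let $A_L^{\tr}\subset A_L$ be the annihilator of the two-sided ideal generated by the elements $(\id\ot a)(R^{21}R-1)$, $a\in A_L$. Its comodules are exactly the transparent modules, so it is a subcoalgebra which is closed under multiplication. It is defined over $\kk((h))$. By Lemma \ref{subbi},
\[
\gr A_L^{\tr}=\OO(\G_0/N_0)
\]
for a normal subgroup scheme $N_0\subset\G_0$ over $L$.

The subgroup $N_0$ is stable under $\mathbb G_m$, so it is connected. By Theorem \ref{quantization}(2) it is stable under $SL_3$. The lowest degree term of $R^{21}R-1$ is $ht$, and $t$ is non-degenerate on $\g_0$. Hence $\g_0\subset\Lie(N_0)$.

\begin{proposition}\label{N0}
The group scheme $N_0$ is finite.
\end{proposition}

\begin{proof}
Suppose not. We will find a class in $H^1(N_0,L)$ which cannot be obstructed, and use it to produce a new transparent module.

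\emph{Step 1: a class of extremal slope.} Choose coordinates $z_a$ on $N_0$ as in Lemma \ref{May}. Call $z_a$ \emph{long} if $n_a=\infty$, and \emph{short} otherwise. The weights of the long coordinates are those of $\Lie(N_{0,\rm red})^*$, where $0\ne\Lie(N_{0,\rm red})\subset\Lie(U)$. So long coordinates have negative degree. Some long coordinate has non-zero $T$-weight. Otherwise $T$, and hence $SL_3$, would act trivially on $\Lie(N_{0,\rm red})$, contrary to Lemma \ref{special}(4).

Write ${\rm wt}$ for the $T$-weight. Choose a cocharacter $e$ of $T$ such that
\[
c:=\max_{z_a\text{ long}}\frac{\langle e,{\rm wt}\,z_a\rangle}{-\deg z_a}>0,
\]
and consider the linear function on weights
\[
\ell:=-c\deg-\langle e,{\rm wt}\rangle.
\]
Then $\ell\ge0$ on all weights of $\OO(N_{0,\rm red})$. So the part on which $\ell=0$ is a Hopf subalgebra, and it is graded, connected and non-trivial. A weight vector in it of largest negative degree is primitive, and its $T$-weight $\lambda$ is non-zero. Lift it to a weight vector in $\OO(N_0)$, and let $\xi_i$ be the $p^i$-th power of the lift. For $i\gg0$, the element $\xi_i$ is primitive, and so
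\[
0\ne\xi_i\in H^1(N_0,L),\qquad {\rm wt}\,\xi_i=p^i\lambda,\qquad\ell(\xi_i)=0.
\]

\emph{Step 2: for $i\gg0$, we have $\ell\ge0$ on all classes in $H^2(N_0,L)$ of $T$-weight $p^i\lambda$.} By Lemma \ref{May}, such a class has the weight of $z_a^{p^j}$, or of a product $z_a^{p^j}z_b^{p^l}$. If all the coordinates involved are long, then $\ell\ge0$. The short coordinates contribute only finitely many weights, so for $i\gg0$ they cannot all be short.

It remains to consider the case where $z_a$ is short and $z_b$ is long. Then $p^i\lambda=\mu+p^l{\rm wt}\,z_b$, where $\mu=p^j{\rm wt}\,z_a$ belongs to a fixed finite set. Therefore $l\to\infty$ as $i\to\infty$. So $\mu$ is divisible by a large power of $p$, and hence $\mu=0$. The coordinates of positive degree are dual to the fields $\partial_1,\partial_2,\partial_3$, and have non-zero $T$-weight. Thus $\deg z_a\le0$, and again $\ell\ge0$.

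\emph{Step 3: the contradiction.} Consider the cobar complex $A_L^{\tr}\ot A_L^{\ot\bullet}$ of the $A_L$-comodule $A_L^{\tr}$. It is $T$-equivariant, and it has an exhaustive filtration by degree, whose steps are finite dimensional in each term. Its spectral sequence begins with
\[
H^\bullet(\G_0,\OO(\G_0/N_0))=H^\bullet(N_0,L).
\]
The differentials preserve $T$-weights and strictly raise degrees, so they strictly lower $\ell$. By Step 2, $\xi_i$ is a permanent cycle for $i\gg0$. It is not a boundary, since it has negative degree and $H^0(N_0,L)$ has degree $0$. So $\xi_i$ is the leading term of a $1$-cocycle $\zeta\in A_L^{\tr}\ot A_L$ which is not a coboundary.

The cocycle $\zeta$ defines an extension $0\to M'\to M\to L\to0$ of filtered modules, where $M'\subset A_L^{\tr}$ is finite dimensional. The perfect Lie algebra $\g_0$ kills $\gr M'\subset\OO(\G_0/N_0)$ and the quotient $L$, so it kills $\gr M$. By \eqref{star}, $M$ is transparent. Hence $\zeta\in A_L^{\tr}\ot A_L^{\tr}$. But the cobar complex of a coalgebra with coefficients in itself is acyclic in positive degrees. So $\zeta$ is a coboundary, a contradiction.
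\end{proof}

\subsection{The $h$-adic degeneration}
Let $\widehat A$ be the $h$-adic completion of $A_\oo$. Let $E\subset\widehat A$ be the annihilator of the two-sided ideal of $\Hom_\oo(A_\oo,\oo)$ generated by the elements $(\id\ot a)(R^{21}R-1)$, $a\in A_\oo$. Then $E$ is closed and saturated, so $E_m:=E/h^mE$ is a direct summand of $A_m:=A_\oo/h^m$.

As before, $E_m$ is a subcoalgebra closed under multiplication, and its comodules are transparent. Conversely, a compatible system of transparent $A_m$-comodules, free over $\oo/h^m$, has its matrix coefficients in $E$. By Lemma \ref{subbi}, we have $E_1=\OO(Q)$, where $Q=\G/N$ for a normal subgroup scheme $N\subset\G$.

\begin{theorem}\label{finite}
The following statements hold.
\begin{enumerate}
\item $N$ is stable under $\Gamma$, $\Lie(N)=\s$, and $Q$ is smooth.
\item $N$ is finite, of order $p^n$ for some $n$.
\item $N$ acts faithfully on $\g$, and $\Gamma$ maps onto a subgroup of finite index in $\Aut(N)$.
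\end{enumerate}
\end{theorem}

\begin{proof}
(1) Stability follows from Theorem \ref{quantization}(2). Since $R^{21}R\equiv1+ht$ modulo $h^2$, we have $\g\subset\Lie(N)$. So $\Lie(N)=\s$ by Lemma \ref{special}(2). Hence $Q$ is a quotient of $\G/G_1=U^{(1)}$, and restriction embeds $\OO(Q)$ into the polynomial ring $\OO(U)$.

(2) Let $d:=\dim U$. By Proposition \ref{N0}, the graded algebra $\gr A_L^{\tr}$ has Krull dimension $d$. So for some $c>0$,
\[
\dim_L(A_L^{\tr}\cap F^{-w}A_L)\ge cw^d\qquad(w\gg0).
\]
The intersection of this space with $A_\oo$ is a saturated lattice contained in $E$. Reducing it modulo $h$, we see that $\OO(Q)\subset\OO(U)$ contains at least $cw^d$ linearly independent polynomials of weighted degree at most $w$.

On the other hand, fix a monomial order refining the weighted degree. Polynomials with linearly independent leading exponents are algebraically independent. So the leading exponents of $\OO(Q)$ span a lattice of rank at most $\dim Q$, and the number of such polynomials is $O(w^{\dim Q})$. Thus $\dim Q=d$, and $N$ is finite. Its order is a power of $p$ because $N(\kk)\subset U(\kk)$.

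(3) By Lemma \ref{special}(1) and (5), the kernel of the action of $N$ on $\g$ has zero Lie algebra and no non-trivial points. So the action is faithful. Consequently, an automorphism of $N$ is determined by its effect on $\g=[\s,\s]$. Now use Lemma \ref{special}(5).
\end{proof}

\section{The category $\B$}

\subsection{De-equivariantization}
Write $\kk N:=\OO(N)^*$.

\begin{proposition}\label{deeq}
There is a quasitriangular quasi-Hopf algebra $\mathsf H$ over $\oo$, free of finite rank, whose reduction is $\kk N$ with $\Phi=R=1$, and which has the following properties:
\begin{enumerate}
\item The element $R^{21}R$ of $\mathsf H\ot\mathsf H$ is unipotent.
\item If an $\mathsf H$-module is transparent and free of finite rank over $\oo$, then $N$ acts trivially on its reduction.
\item For each $\gamma\in\Gamma$, the autoequivalence of $\Rep(N)$ defined by $\gamma$ lifts to a gauge transformation fixing $\mathsf H$.
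\end{enumerate}
\end{proposition}

\begin{proof}
Put $\oo_m:=\oo/h^m$. Recall that an $\oo_m$-module is free if and only if the kernel of $h$ on it equals the image of $h^{m-1}$.

Apply Lemma \ref{EM}(3) to the quantization $(E_m)$ of $Q$. It identifies the category of $E_m$-comodules with $\Rep(Q_m)$, for a compatible system of flat group schemes $Q_m$ over $\oo_m$. They are smooth, since $Q$ is smooth. The regular representation of $Q_m$ is a transparent commutative algebra $\mathcal A_m$ in the category of $A_m$-comodules.

Let $\B_m$ be the category of all $\mathcal A_m$-modules there. It is a Grothendieck category, and it is braided under $\ot_{\mathcal A_m}$. For $j\le m$, its objects killed by $h^j$ form $\B_j$. The category $\B_1$ of $\G$-equivariant quasi-coherent sheaves on $Q$ is the category of all $N$-modules, and $\mathcal A_1\ot X$ corresponds to $X|_N$.

We now lift the regular $N$-module $P_1$, following the method of \cite{LV}. Every $A_\oo$-comodule is a quotient of a torsion-free one: embed it in a cofree comodule and pull back a free cover of the latter. So every object of $\B_m$ is a quotient of an object $Y$ which is free over $\oo_m$. If $I\in\B_m$ is injective, then every map $Y/hY\to I$ extends along the embedding $h^{m-1}:Y/hY\to Y$. It follows that $I$ is free over $\oo_m$.

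Let $P_m$ be the injective hull of $P_1$ in $\B_m$. Since $P_1$ is injective in $\B_1$, it is the kernel of $h$ on $P_m$. By freeness, $P_m/hP_m\cong P_1$. Also by freeness, an extension of $P_m$ by an object of $\B_1$ is pulled back from an extension of $P_1$ in $\B_1$, so it splits. Hence $P_m$ is a projective generator of finite length, and we may identify $P_{m+1}/h^m$ with $P_m$. So $\B_m$ is the category of modules over $\mathsf H_m:=\End(P_m)^{\rm op}$, which is a free $\oo_m$-algebra lifting $\kk N$.

The bar complex for $P_m\ot_{\mathcal A_m}P_m$ consists of free $\oo_m$-modules. Its reduction has no higher homology, because $P_1$ is a vector bundle on $Q$. Hence $P_m\ot_{\mathcal A_m}P_m$ is free over $\oo_m$. The tensor product of $\B_m$ is therefore given by an $(\mathsf H_m,\mathsf H_m\ot\mathsf H_m)$-bimodule which is free over $\oo_m$. This bimodule is free of rank one over $\mathsf H_m\ot\mathsf H_m$, since that is true modulo $h$.

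Choose compatible normalized generators of these bimodules. They define a coproduct on $\mathsf H:=\varprojlim\mathsf H_m$, and the constraints of $\B_m$ define $\Phi$ and $R$. A quasi-bialgebra deformation of a quasi-Hopf algebra is a quasi-Hopf algebra \cite[\S1]{Dr}. It remains to check (1)--(3).

(1) Choose a saturated subcomodule $X\subset A_\oo$ of finite rank whose reduction maps onto $\OO(N)$. Then $P_m$ is a direct summand of $\mathcal A_m\ot X$ for every $m$. The operator $c_{X,X}^2-\id$ strictly raises the filtration of $X\ot X$, so it is nilpotent. Hence $c_{P_m,P_m}^2-\id$ is nilpotent, with exponent independent of $m$.

(2) Such a module gives a compatible system of objects of $\B_m$ which centralize all the free $\mathcal A_m$-modules. So the underlying $A_m$-comodules are transparent, and their coefficients lie in $E$. Thus the reduction is a $Q$-equivariant sheaf on $Q$, that is, a trivial $N$-module.

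(3) By Theorem \ref{quantization}(2), $\gamma$ lifts to compatible braided autoequivalences of the categories of $A_m$-comodules, and these preserve $\Rep(Q_m)$. The image of $\mathcal A_m$ is the function algebra of a flat $Q_m$-scheme, whose reduction is identified with $Q$ by $\gamma$. This scheme is smooth, so the point $1\in Q$ lifts to it, compatibly in $m$. The orbit maps of these lifts identify the image of $\mathcal A_m$ with $\mathcal A_m$. So we get compatible braided autoequivalences of the $\B_m$ lifting $\gamma$. They send $P_m$ to an isomorphic object, and therefore give a gauge transformation fixing $\mathsf H$.
\end{proof}

\subsection{Simplicity}
Let $\B_L:=\Rep(\mathsf H\ot_\oo L)$. It is an integral finite braided tensor category over $L$, of dimension $p^n$.

\begin{theorem}\label{simple}
The category $\B_L$ is simple, its M\"uger center is trivial, the square of its braiding is unipotent, and it has a non-invertible simple object.
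\end{theorem}

\begin{proof}
Let $J\subset\mathsf H$ be the saturation of the two-sided ideal generated by the elements $(\id\ot a)(R^{21}R-1)$, $a\in\mathsf H^*$. The M\"uger center of $\B_L$ consists of the modules killed by $J$. The cyclic module $\mathsf H/J$ is transparent and free over $\oo$, so by Proposition \ref{deeq}(2) it has rank one. Thus the M\"uger center is trivial.

A proper tensor subcategory $\mathscr D\subset\B_L$ is the category of modules over a proper quotient quasi-bialgebra of $\mathsf H\ot L$. This quotient is defined over a finite extension of $\kk((h))$, with ring of integers $\oo'$ say. Let $\mathsf H'$ be the image of $\mathsf H\ot\oo'$ in it. The reduction of $\mathsf H'$ is a proper quotient bialgebra of $\kk N$. By Lemma \ref{subbi}, it is $\kk(N/N')$ for a normal subgroup scheme $N'\ne1$.

If $N'$ were \'etale, it would commute with the connected subgroup $G_1\subset N$, contrary to Theorem \ref{finite}(3). So $\Lie(N')$ is a non-zero ideal of $\s$. By (S1) and Lemma \ref{special}(1), it contains $\g$. Therefore $\g$ kills the reduction of $\mathsf H'$. Since $\s^\g=0$, Lemma \ref{transparent} shows that $\mathsf H'$ is a transparent module. So $\mathscr D$ lies in the M\"uger center, and $\mathscr D={\rm Vec}$.

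Unipotence is Proposition \ref{deeq}(1). Finally, every simple $N$-module occurs in the reduction of a simple object of $\B_L$. Since $\g$ is a simple $N$-module of dimension greater than $1$, not all simple objects of $\B_L$ are invertible.
\end{proof}

\subsection{The field of definition}
Let $\mathcal X$ be the affine scheme over $\kk$ of quasitriangular quasi-bialgebra structures on a vector space of dimension $p^n$. Gauge transformations form a groupoid over $\mathcal X$. Its source map is smooth, with irreducible fibers of constant dimension. For a geometric point $x$, let $O_x$ be its orbit and $\Aut(x)$ its stabilizer. Then $O_x$ is irreducible and constructible, its closure is a union of orbits, and
\begin{equation}\label{orbit}
\dim O_x+\dim\Aut(x)\ \text{ is independent of }x.
\end{equation}
Two quasi-Hopf algebras in $\mathcal X$ have braided equivalent representation categories if and only if they lie in one orbit \cite[6.1]{EGNO}.

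The algebra $\mathsf H$ is an $\oo$-point of $\mathcal X$. Let $x_0$ be its special fiber, and $x_L$ its geometric generic fiber.

\begin{theorem}\label{notdefined}
The braided category $\B_L$ cannot be defined over $\kk$. That is, $x_L$ does not lie in the orbit of any $x\in\mathcal X(\kk)$.
\end{theorem}

\begin{proof}
By Tannakian duality, every braided autoequivalence of $\Rep(N)$ is isomorphic to one induced by an automorphism of $N$. By Theorem \ref{finite}(3), the elements of $\Aut(x_0)(\kk)$ whose autoequivalence is induced by $\Gamma$ form a subgroup of finite index. Every element of this subgroup lifts to $\oo$. Indeed, by Proposition \ref{deeq}(3) this is true up to the gauge transformation defined by a unit of $\kk N$, and units lift to $\mathsf H$.

Now consider the stabilizer of $\mathsf H$, a scheme of finite type over $\oo$. The closure of its generic fiber is flat over $\oo$ and contains all of its $\oo$-points. So the special fiber of this closure contains the identity component of $\Aut(x_0)_{\rm red}$. Hence
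\begin{equation}\label{nojump}
\dim\Aut(x_L)\ge\dim\Aut(x_0).
\end{equation}

Suppose that $x_L$ lies in the orbit of $x\in\mathcal X(\kk)$. Then $x_0\in\overline{O_x}$. But $x_0\notin O_x$, since $\Rep(N)$ is symmetric and $\B_L$ is not. So $O_{x_0}\subset\overline{O_x}\setminus O_x$, and $\dim O_{x_0}<\dim O_x$. By \eqref{orbit},
\[
\dim\Aut(x_0)>\dim\Aut(x)=\dim\Aut(x_L),
\]
which contradicts \eqref{nojump}.
\end{proof}

\subsection{The family and its Drinfeld centers}

\begin{proof}[Proof of Theorem \ref{main}]
The existence of an antipode, and the four properties in Theorem \ref{simple}, are first order conditions on the structure constants. So they define a constructible subset $\mathcal X^\circ\subset\mathcal X$, which contains the image of $x_L$. Let $Z$ be the closure of this image in $\mathcal X$, and let $Z^\circ\subset\mathcal X^\circ$ be a dense open subset of $Z$.

By Theorem \ref{notdefined}, $\dim Z>0$, and for each $x\in\mathcal X(\kk)$ the constructible set $O_x\cap Z$ misses the generic point of $Z$. So $O_x\cap Z$ lies in a proper closed subset of $Z$. The set $Z^\circ(\kk)$ is not covered by fewer than $|\kk|$ proper closed subsets. Hence it gives $|\kk|$ pairwise inequivalent braided categories $\B$. Each of them has trivial M\"uger center and satisfies (1)--(3).

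Each $\B$ is ribbon. Indeed, a rigid braided category has a natural automorphism $\Theta$ of the identity functor such that
\[
\Theta_{X\ot Y}=(\Theta_X\ot\Theta_Y)(c_{Y,X}c_{X,Y})^2,\qquad\Theta_{X^*}=\Theta_X^*.
\]
In quasi-Hopf terms, it is the inverse of $uS(u)$, where $u$ is the Drinfeld element \cite{AC}. By (3), there is a power $q$ of $p$ such that $(c_{Y,X}c_{X,Y})^q=\id$ for all $X,Y$. Then $\Theta^{(q+1)/2}$ is a ribbon structure.

Next, we have $\Z(\B)\simeq\B\boxtimes\B^{\rm rev}$ by \cite[Theorem 1.1]{S}. Since $\B$ is simple and has a non-invertible simple object, it has no non-trivial invertible objects, and ${\rm Ext}^1(\one,\one)=0$. By the K\"unneth formula, ${\rm Ext}^1(\one,\one)$ also vanishes in $\Z(\B)$. So a tensor subcategory $\mathscr D\ne{\rm Vec}$ of $\Z(\B)$ contains a simple object $X\boxtimes Y\ne\one$.

If $X\ne\one$, then $\mathscr D$ contains $(X\ot X^*)\boxtimes\one$, which is not a multiple of $\one$. Hence $\mathscr D\supset\B$. If $Y\ne\one$, then similarly $\mathscr D\supset\B^{\rm rev}$. This proves the first claim of (4). The second claim follows, because the center of a group scheme-theoretical category contains $\Rep(G)$ as a Lagrangian subcategory for some finite group scheme $G$.

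We have also shown that $\B$ and $\B^{\rm rev}$ are the only simple tensor subcategories of $\Z(\B)$. Morita equivalent categories have braided equivalent centers. So each Morita class contains at most two of our braided equivalence classes, and there are $|\kk|$ Morita classes.
\end{proof}

\begin{question}
What is the group scheme $N$? By Theorem \ref{finite}, we have $n\ge\dim\s=2p^3+1$. Is there an explicit presentation of $\mathsf H$? \qed
\end{question}

\begin{question}
Do simple modular categories in characteristic $p$ occur in families of arbitrarily large dimension? The non-restricted Hamiltonian Lie algebras are natural candidates. \qed
\end{question}

\end{document}
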